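\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmdef}[theorem]{Theorem-Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
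\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Rescaling and characterizing the $W$-graphs of irreducible Hecke algebra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each irreducible representation of the Iwahori-Hecke algebra of a finite Coxeter group $W$ is afforded by a $W$-graph. Geck and Jacon conjectured that every such graph gives a balanced representation. Geck and M\"uller conjectured, more strongly, that it gives a cell representation. We show that both conjectures are false in type $D_n$ for all $n\geq 6$ and in type $B_n$ for all $n\geq 9$. The counterexamples have integer edge weights, and the smallest of them has 30 vertices. They come from rescaling part of a module by $v+v^{-1}$, a device which Marberg used to produce new canonical bases on twisted involutions. We then prove a corrected form of the Geck-M\"uller conjecture for all finite Coxeter groups with equal parameters: an irreducible $W$-graph gives a cell representation if and only if it is balanced.
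\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system with Iwahori-Hecke algebra $\cH$. A \emph{$W$-graph} records a basis of an $\cH$-module on which the generators act in the same simple way as on the Kazhdan-Lusztig basis \cite{KL}. Gyoja \cite{Gyoja} proved that every irreducible representation of $\cH$ has such a basis. Lusztig's asymptotic algebra provides a preferred $W$-graph for each irreducible character, which we call its \emph{cell graph}. The $W$-graphs used in practice, such as those of Howlett and Yin in types $E_7$ and $E_8$, are found by other means, and so one would like to know how an arbitrary irreducible $W$-graph is related to the cell graph.

Two conjectures propose an answer. The first, from \cite{G09} and \cite[1.4.14]{GJ}, is known as the \emph{Geck-Jacon conjecture}. It says that every irreducible $W$-graph is \emph{balanced}, which roughly means that its invariant bilinear form stays nondegenerate as $v\to 0$. The second, from \cite[4.5]{GM09} and \cite[2.7.13]{GJ}, is the \emph{Geck-M\"uller conjecture}. It says that every irreducible $W$-graph becomes the cell graph after a constant change of basis, and it implies the first. Hahn \cite[\S4.3]{HahnThesis} showed that both would follow from stronger conjectures on Gyoja's $W$-graph algebra, which he verified in types $A_1$--$A_4$, $B_3$, and $I_2(m)$ \cite{Hahn}. Nguyen \cite{Nguyen} proved a related uniqueness theorem in type $A$ for graphs that are admissible in the sense of Stembridge \cite{Stembridge}. Geck and M\"uller \cite{GM17} developed algorithms to test the first conjecture on the known graphs of exceptional type.

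Our starting point is a construction from a different setting. In \cite[\S4.3]{Marberg}, Marberg multiplies the standard basis of the Lusztig-Vogan module by powers of $v+v^{-1}$. This scalar is bar invariant, so the bar involution survives. It is not a unit, however, and the canonical basis of the rescaled module is quite different from the original one. In Section \ref{rescale-sect} we find conditions under which a similar rescaling turns one $W$-graph into another. The conditions ask for two complementary subspaces, one defined at $v=\infty$ and the other at a finite value of $v$. We then prove the following.
\begin{enumerate}
\item[(1)] In type $D_n$ for $n\geq 6$ and in type $B_n$ for $n\geq 9$, there are irreducible $W$-graphs with integer weights which are not balanced. Hence both conjectures are false. With real weights, there is no bound independent of $n$ on the number of inequivalent $W$-graphs affording one irreducible character; see Theorem \ref{main1-thm}.

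\item[(2)] For every finite Coxeter group, a balanced irreducible $W$-graph is equivalent to the cell graph; see Theorem \ref{main2-thm}.
\end{enumerate}
By (2), the two conjectures have exactly the same counterexamples, and a graph which passes the test in \cite{GM17} is automatically a model of the cell representation.

We prove (1) in Section \ref{exist-sect} using Jucys-Murphy elements, and (2) in Section \ref{unique-sect} using the monodromy of the Knizhnik-Zamolodchikov connection. Neither proof relies on a computer. We work with equal parameters throughout, and we do not determine the full list of types in which unbalanced graphs exist.

\section{Preliminaries}

\subsection{$W$-graphs}

Let $\cA=\RR[v,v^{-1}]$ and $K=\RR(v)$, and set
\[ u=v+v^{-1}\qquad\text{and}\qquad q=v^2.\]
We write $\cH$ for the Iwahori-Hecke algebra of $(W,S)$ over $\cA$. It has a standard basis $\{H_w\}$, and $(H_s-v)(H_s+v^{-1})=0$ for $s\in S$. Put $C_s=v-H_s$, so that $C_s^2=uC_s$. The algebra $K\otimes\cH$ is split semisimple, and we index its simple modules by $\Irr(W)$ through the specialization $v\mapsto 1$; see \cite{GP}.

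We use Gyoja's basis-free description of $W$-graphs \cite{Gyoja,Hahn}.

\begin{definition}
A \emph{$W$-graph} is a finite-dimensional real vector space $V$ with operators $e_s,x_s\in\End(V)$ for $s\in S$ such that
\begin{itemize}
\item the $e_s$ are commuting idempotents, with $e_sx_s=x_s$ and $x_se_s=0$;
\item the formula $C_s\mapsto ue_s+x_s$ makes $\cA\otimes V$ into an $\cH$-module.
\end{itemize}
It is \emph{irreducible} if $K\otimes V$ is a simple module. Two $W$-graphs are \emph{equivalent} if some real linear bijection intertwines their operators $e_s$ and $x_s$.
\end{definition}

To recover a graph, choose a common eigenbasis of the $e_s$ as the vertex set. The label of a vertex $y$ is $\{s:e_sy=y\}$, and the edge weights are the matrix entries of the operators $-x_s$. If a full $\mathbb Z$-lattice in $V$ is stable under all $e_s$ and $x_s$, then that lattice has such an eigenbasis, and we say that $V$ has \emph{integer weights}.

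\begin{notation}
We write $V_s=e_sV$, so that $K\otimes V_s$ is the image of $C_s$. For $p\in\CC$ we let $C_s(p)=pe_s+x_s$. We also define
\[ d_{st}=[e_s,x_t]+[x_s,e_t]=\lim_{u\to\infty}u^{-1}[C_s,C_t]\qquad\text{for }s,t\in S.\]
\end{notation}

The following lemma saves us from checking directly that idempotents commute.

\begin{lemma}\label{recognize-lem}
Suppose $e_s,x_s\in\End(V)$ are any operators such that $C_s\mapsto ue_s+x_s$ defines a representation of $\cH$. Assume there are subspaces $V_s\subset V$ such that
\begin{enumerate}
\item[(a)] $C_s$ maps $K\otimes V$ into $K\otimes V_s$, and acts on $K\otimes V_s$ as the scalar $u$;
\item[(b)] $e_sV_t\subset V_t$ for all $s,t\in S$.
\end{enumerate}
Then $V$ is a $W$-graph.
\end{lemma}

\begin{proof}
Comparing powers of $u$ in (a) shows that $e_s$ is a projection onto $V_s$, that $e_sx_s=x_s$, and that $x_se_s=0$. By (b) we have $e_te_se_t=e_se_t$. Therefore an alternating product of $e_s$ and $e_t$ of length at least two equals the product of its last two factors. The coefficient of the lowest power of $v$ in the braid relation for $H_s$ and $H_t$ now gives $e_se_t=e_te_s$.
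\end{proof}

\subsection{Balanced representations}

Let $V$ be an irreducible $W$-graph with character $\chi$, and let $a_\chi$ be Lusztig's $a$-invariant. One calls $V$ \emph{balanced} if the matrix of $v^{a_\chi}H_w$ is regular at $v=0$ for every $w\in W$.

\begin{conjecture}[Geck \cite{G09}; Geck and Jacon \cite{GJ}]\label{GJ-conj}
Every irreducible $W$-graph is balanced.
\end{conjecture}

A symmetric bilinear form on $K\otimes V$ is \emph{invariant} if every $C_s$ is self-adjoint. A nonzero invariant form exists and is unique up to a scalar. Since the matrices $C_s$ depend only on $u$, we may take it to be defined over $\RR(u)$. As $u^{-1}$ is a local parameter at $v=0$, the criterion in \cite[\S4]{G09} reads as follows.

\begin{proposition}[Geck \cite{G09}]\label{form-prop}
An irreducible $W$-graph is balanced if and only if it has an invariant form over $\RR(u)$ which has a finite, nondegenerate limit as $u\to\infty$.
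\end{proposition}

The Gram matrix $\sum_w H_w^{\mathsf T}H_w$ is invariant, and is positive definite for real $v>0$. The limit in the proposition is therefore a definite form, and we always normalize it to be positive definite.

\begin{lemma}\label{limit-lem}
Let $G:\RR(u)\otimes V\to\RR(u)\otimes V'$ be a module isomorphism between balanced irreducible $W$-graphs. If $G$ has a finite nonzero limit $G_\infty$ as $u\to\infty$, then $G_\infty$ is invertible.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be Gram matrices as in Proposition \ref{form-prop}. Then $G^{\mathsf T}B'G=fB$ for some $f\in\RR(u)$. The left side has a finite limit, which is nonzero because $B'$ has a definite limit. Hence $f$ has a finite nonzero limit, and the limit of $G^{\mathsf T}B'G$ is invertible.
\end{proof}

\subsection{Cell graphs}

Each left cell $\Gamma\subset W$ carries a Kazhdan-Lusztig $W$-graph $[\Gamma]$. It has basis $\Gamma$ and integer weights, and $e_s$ fixes the vertex $w$ exactly when $sw<w$. We use the properties P1--P15 of \cite{Lusztig} freely; they hold for all finite Coxeter groups with equal parameters.

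The module $[\Gamma]$ is the pullback of a left ideal of the asymptotic algebra $J$ along Lusztig's homomorphism $\cH\to\cA\otimes J$. Since $\RR\otimes J$ is split semisimple, one obtains the following statement; see \cite[\S2.7]{GJ}.

\begin{thmdef}[Lusztig \cite{Lusztig}; Gyoja \cite{Gyoja}]\label{cell-thm}
There are irreducible $W$-graphs $V_\chi$ affording the characters $\chi\in\Irr(W)$, unique up to equivalence, such that every $[\Gamma]$ is equivalent to a direct sum of copies of these graphs. We call $V_\chi$ the \emph{cell graph} of $\chi$. It is balanced, and it has integer weights if $W$ is a Weyl group.
\end{thmdef}

We state the second conjecture in the form given in \cite[4.3.14]{HahnThesis}.

\begin{conjecture}[Geck and M\"uller \cite{GM09}]\label{GM-conj}
Every irreducible $W$-graph with character $\chi$ is equivalent to $V_\chi$.
\end{conjecture}

We will need two standard facts about the restriction and induction of cells.

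\begin{proposition}[Barbasch and Vogan \cite{BV}; Lusztig \cite{Lusztig}; Geck \cite{G03}]\label{parabolic-prop}
Let $W'\subset W$ be a standard parabolic subgroup.
\begin{enumerate}
\item[(a)] Restrict $K\otimes V_\chi$ to $W'$. For each $j$, the sum of the isotypic components indexed by the $\psi\in\Irr(W')$ with $a_\psi\geq j$ is spanned by a subspace of $V_\chi$.
\item[(b)] Let $\Gamma'$ be a left cell of $W'$, and let $\Gamma$ be the left cell of $W$ containing it. Then $\Gamma'$ generates the $\cH$-module $\cA\otimes[\Gamma]$. If $\psi$ occurs in $[\Gamma']$, and $\chi$ occurs in $\mathrm{Ind}_{W'}^W\psi$ with $a_\chi=a_\psi$, then $\chi$ occurs in $[\Gamma]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write each $w\in W$ as $w'y$, with $w'\in W'$ and $y$ minimal in $W'y$. By the restriction theorem for cells, the sum in (a), taken inside $[\Gamma]$, is spanned by the vertices with $a(w')\geq j$. Part (a) follows on projecting to the summand $V_\chi$.

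By the induction theorem \cite{G03}, the module induced from $\cA\otimes[\Gamma']$ is the Kazhdan-Lusztig subquotient on $X\Gamma'$, where $X$ is the set of minimal left coset representatives. By P4, P9, and P12, it has $\cA\otimes[\Gamma]$ as a quotient, and its other left cells have $a$-value greater than that of $\Gamma'$. This gives (b).
\end{proof}

\section{Characterizations}

In this section we describe the rescaling construction and state our two main theorems.

\subsection{Rescaling a $W$-graph}\label{rescale-sect}

Multiplying some of the vertices of a $W$-graph by $u$ usually produces matrix entries involving $u^{-1}$. The following conditions avoid this.

\begin{definition}\label{datum-def}
A \emph{rescaling datum} for a $W$-graph $V$ is a decomposition $V=D\oplus Y$ into nonzero subspaces, together with a number $p\in\RR$, such that
\begin{enumerate}
\item[(R1)] $Y$ is stable under all $e_s$ and all $d_{st}$;
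\item[(R2)] $D$ is stable under all $C_s(p)$;
\item[(R3)] the projection $P$ onto $D$ along $Y$ preserves every $V_s$.
\end{enumerate}
\end{definition}

Condition (R1) is a linear analogue of asking that $Y$ be a union of \emph{molecules} in the sense of Stembridge \cite{Stembridge}. The subspace $D$ need not be stable under the $e_s$.

\begin{thmdef}\label{rescale-thm}
Given a rescaling datum, let $Q=1-P$ and $G=Q+(u-p)P$. The operators $GC_sG^{-1}$ are those of a $W$-graph structure on $V$, which we call the \emph{rescaled graph}.
\end{thmdef}

\begin{proof}
Put $y_s=C_s(p)$, so that $C_s=(u-p)e_s+y_s$. We have $Pe_sQ=0$ by (R1) and $Qy_sP=0$ by (R2). Therefore
\begin{equation}\label{new-eq}
GC_sG^{-1}=(u-p)\bigl(Pe_sP+Qe_sQ+Px_sQ\bigr)+\bigl(Py_sP+Qy_sQ+Qe_sP\bigr).
\end{equation}
This is linear in $u$, and we apply Lemma \ref{recognize-lem} with the original subspaces $V_s$. Hypothesis (a) holds because $G$ and $G^{-1}$ preserve $K\otimes V_s$, by (R3).

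Since $P$, $Q$, and $e_s$ all preserve $V_t$, hypothesis (b) reduces to showing that $Px_sy\in V_t$ for $y\in Y\cap V_t$. For such $y$ we have $x_ty=x_te_sy=0$, and so $d_{st}y=(1-e_t)x_sy$. This vector lies in $Y$ by (R1). Hence $Px_sy=Pe_tx_sy\in V_t$, as required.
\end{proof}

\begin{corollary}\label{rescale-cor}
Suppose $V$ is irreducible and balanced. Then any rescaled graph is irreducible with the same character, but is not balanced. Its $\cH$-module over $\cA$ is not isomorphic to that of $V$. Moreover, two rescaling data with the same $Y$ and different $p$ give non-isomorphic $\cH$-modules over $\cA$.
\end{corollary}

\begin{proof}
The isomorphism $G^{-1}$ has the nonzero singular limit $Q$ as $u\to\infty$. By Lemma \ref{limit-lem}, the rescaled graph is not balanced.

By Schur's lemma, every isomorphism over $K$ from $V$ to the rescaled graph is $fG$ for some $f\in K$. This map acts as $f$ on $Y$ and as $f\cdot(u-p)$ on $V/Y$. These two scalars cannot both be units of $\cA$. The last assertion follows in the same way, with $(u-p')/(u-p)$ in place of $u-p$.
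\end{proof}

\subsection{Unbalanced graphs in classical types}\label{classical-sect}

Let $W$ be of type $D_n$ or $B_n$, and set
\[ \delta=\begin{cases}0&\text{in type }D_n\\ 1&\text{in type }B_n\end{cases}
\qquad\text{and}\qquad r=2+\delta.\]
We label characters by bipartitions as in \cite{GP}, with $((n),\varnothing)$ the trivial character. Let $\nu$ be a partition of $n$ with exactly $r$ parts, whose last part is $k\geq 3$. Let $\lambda$ be obtained from $\nu$ by decreasing the last part by one. Finally, define
\[ \cP_k=\left\{2\cos\tfrac{(2j-1)\pi}{2k-4}:1\leq j\leq k-2\right\}\setminus\left\{\pm\sqrt2\right\}.\]
Note that $\cP_3=\{0\}$ and that $|\cP_k|\geq k-4$. The next theorem is proved in Section \ref{exist-sect}.

\begin{theorem}\label{main1-thm}
Let $\chi\in\Irr(W)$ be the character labeled by $(\lambda,(1))$. For each $p\in\cP_k$ there is an irreducible $W$-graph $V_\chi^{(p)}$ affording $\chi$ which is not balanced. The $\cH$-modules over $\cA$ defined by these graphs and by $V_\chi$ are pairwise non-isomorphic. If $k=3$ then $V_\chi^{(0)}$ has integer weights.
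\end{theorem}

Taking $\nu=(n-3,3)$ in type $D_n$ and $\nu=(n-6,3,3)$ in type $B_n$ gives the following.

\begin{corollary}
Conjectures \ref{GJ-conj} and \ref{GM-conj} fail, already for integer weights, in type $D_n$ for all $n\geq6$ and in type $B_n$ for all $n\geq 9$.
\end{corollary}

\begin{example}
The smallest case is the character $((3,2),(1))$ in type $D_6$. Here $V_\chi$ has 30 vertices, and the new graph is obtained by rescaling a subspace of dimension 5 by $v+v^{-1}$.
\end{example}

\subsection{Balanced graphs in arbitrary type}

Our second theorem shows that failing to be balanced is the only obstruction to Conjecture \ref{GM-conj}. It is proved in Section \ref{unique-sect}.

\begin{theorem}\label{main2-thm}
Let $W$ be any finite Coxeter group. An irreducible $W$-graph with character $\chi$ is equivalent to $V_\chi$ if and only if it is balanced.
\end{theorem}

\section{Existence proofs}\label{exist-sect}

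We keep the notation of Section \ref{classical-sect} and write $V=V_\chi$. Our task is to construct a rescaling datum for $V$. Both of its subspaces will come from the projection onto the $\nu$-isotypic component for the symmetric group.

\subsection{Restriction to the symmetric group}

Let $\fS_n=\langle s_1,\dots,s_{n-1}\rangle\subset W$. The remaining simple generator is called $s_0$ in type $B_n$ and $s_1'$ in type $D_n$. We abbreviate $H_i=H_{s_i}$, and similarly $C_i$, $e_i$, and $V_i$.

Consider the Hecke algebra of type $B_n$ over $K$ with generators $\sigma,H_1,\dots,H_{n-1}$, where
\[(\sigma-1)(\sigma+q^{-\delta})=0.\]
In type $B_n$ this algebra is $K\otimes\cH$, with $\sigma=v^{-1}H_0$. In type $D_n$ it contains $K\otimes\cH$, with $H_{s_1'}=\sigma H_1\sigma$. In either case we identify $K\otimes V$ with its simple module labeled by $(\lambda,(1))$. The invariant form of that module is also invariant for $\cH$, so $\sigma$ is self-adjoint for the invariant form of $V$.

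For $1\leq i\leq n$ let $h_i=H_{i-1}\cdots H_2H_1$ and $h_i^*=H_1H_2\cdots H_{i-1}$, with $h_1=h_1^*=1$. Write $\cH'$ for the subalgebra generated by $H_2,\dots,H_{n-1}$, which commutes with $\sigma$. The Hecke algebra of $\fS_n$ is then $\bigoplus_i h_i\cH'$. The sums of Jucys-Murphy elements in types $A$ and $B$ are
\[ L=\sum_{i=1}^n h_ih_i^*\qquad\text{and}\qquad X=\sum_{i=1}^n h_i\sigma h_i^*.\]
Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$, and let $c(\square)$ be the content (column minus row) of a box. The following facts can be read from Hoefsmit's seminormal form; see \cite[Chapter 10]{GP} and \cite{AK}.
\begin{itemize}
\item We have $\dim V=nf^\lambda$. On restriction to $\fS_n$, we have $K\otimes V=\bigoplus_\eta F_\eta$. Here $\eta$ runs over the partitions obtained by adding one box to $\lambda$, and $F_\eta$ is simple of type $\eta$.
\item The image of $1-\sigma$ is a simple $\cH'$-module of type $\lambda$.
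\item $L$ acts on $F_\eta$ as $\sum_{\square\in\eta}q^{c(\square)}$, and $X$ acts on $K\otimes V$ as $\sum_{\square\in\lambda}q^{c(\square)}-q^{-\delta}$.
\end{itemize}
Subtracting, we find that
\begin{equation}\label{Z-eq}
Z:=\sum_{i=1}^n h_i(1-\sigma)h_i^*\quad\text{acts on $F_\eta$ as the scalar}\quad q^{c(\eta/\lambda)}+q^{-\delta}.
\end{equation}

\begin{lemma}\label{sigma-lem}
In type $D_n$, the operator $\sigma$ lies in $\End(V)$; that is, its matrix does not depend on $v$.
\end{lemma}

\begin{proof}
The diagram automorphism $s_1\leftrightarrow s_1'$ permutes the left cell graphs and fixes $\chi$. By Theorem-Definition \ref{cell-thm}, the twist of $V$ by this automorphism is equivalent to $V$, say by $\sigma_0\in\End(V)$. Schur's lemma gives $\sigma=f\sigma_0$ with $f\in K$. Since $\sigma^2=1$, the function $f^2$ is constant, and hence so is $f$.
\end{proof}

Let $\xi$ be the partition obtained from $\lambda$ by adding a new row of length one. Then
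\[ c(\nu/\lambda)=k-r\qquad\text{and}\qquad c(\xi/\lambda)=-r.\]
Since $a_\eta=\sum_i(i-1)\eta_i$, the partitions $\xi$ and $\nu$ have the largest and second largest $a$-invariants among the $\eta$. By Proposition \ref{parabolic-prop}(a), there are subspaces $V^-\subset V^+\subset V$ with
\[ K\otimes V^-=F_\xi\qquad\text{and}\qquad K\otimes V^+=F_\nu\oplus F_\xi.\]

\begin{lemma}\label{generate-lem}
The subspace $V^-$ generates $\cA\otimes V$ as an $\cH$-module.
\end{lemma}

\begin{proof}
Let $W'=W_{n-r-1}\times\fS_{r+1}$ be the standard parabolic subgroup whose first factor has the same type as $W$. Let $\lambda^\circ$ be $\lambda$ with its first column removed, and set $\psi=(\lambda^\circ,\varnothing)\boxtimes\sgn$. By Pieri's rule, $\chi$ occurs in the character induced from $\psi$. Lusztig's formula in terms of symbols \cite[Chapter 22]{Lusztig} gives these $a$-invariants:
\[
\begin{array}{c|c|c|c}
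 & (\lambda,(1)) & (\lambda^\circ,\varnothing) & \sgn\\ \hline
\text{type }D & \lambda_2+3 & \lambda_2 & 3\\
\text{type }B & \lambda_2+2\lambda_3+4 & \lambda_2+2\lambda_3-2 & 6
\end{array}
\]
Here we have used that $\lambda_r\geq2$. Thus $a_\chi=a_\psi$.

By Proposition \ref{parabolic-prop}(b), the module $\cA\otimes V$ is generated by the projections of the vertices of a left cell of $W'$ containing $\psi$. The factor $\fS_{r+1}$ acts on each of these vectors by the sign representation. As $\xi$ is the only $\eta$ with $r+1$ rows, the vectors all lie in $V^-$.
\end{proof}

\subsection{The subspace at infinity}

Let $\Pi$ be the projection of $K\otimes V$ onto $F_\nu$ along the other $F_\eta$. Its matrix has entries in $\RR(u)$, since $V$ and the simple modules for $\fS_n$ are all defined over that field.

We now let $v\to+\infty$ through real values. Because $V$ is balanced, its invariant form tends to a positive definite form. The corresponding operator norm $\|\cdot\|$ is therefore uniformly comparable to any fixed norm on $\End(V)$. The idempotent $\Pi$ is self-adjoint, so it is bounded and has a limit $\Pi_\infty\in\End(V)$. We define
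\[ Y=\ker\Pi_\infty.\]
The main point is that $F_\nu$ is almost fixed by $\sigma$.

\begin{lemma}\label{estimate-lem}
Both $(1-\sigma)\Pi$ and $\Pi(1-\sigma)$ are $O(u^{-1-\delta})$ as $v\to+\infty$.
\end{lemma}

\begin{proof}
Let $\varpi=(1-\sigma)/(1+q^{-\delta})$, which is a self-adjoint idempotent. The operator $\Pi\varpi\Pi$ is an $\cH'$-endomorphism of $F_\nu$ that factors through a simple module of type $\lambda$. Hence $\Pi\varpi\Pi=\theta E$ for some $\theta\in K$, where $E$ is the orthogonal projection onto the unique $\cH'$-submodule of $F_\nu$ of type $\lambda$.

Let $\mathbf c_\nu$ and $\mathbf c_\lambda$ denote the Schur elements of $\nu$ and $\lambda$. The Schur relations say that
\[\sum_{w\in\fS_n}H_wAH_{w^{-1}}=\mathbf c_\nu\tr(A)\qquad\text{for }A\in\End_K(F_\nu).\]
Choose $A=EAE$ of trace one. Summing only over $\langle s_2,\dots,s_{n-1}\rangle$ gives $\mathbf c_\lambda E$, and so $\sum_i h_iEh_i^*=\mathbf c_\nu/\mathbf c_\lambda$ on $F_\nu$. Multiplying \eqref{Z-eq} by $\Pi$ on both sides now gives
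\[ \theta=\frac{q^{k-r}+q^{-\delta}}{1+q^{-\delta}}\cdot\frac{\mathbf c_\lambda}{\mathbf c_\nu}.\]

By the hook formula, $\mathbf c_\eta=q^{-a_\eta}\prod_{h}(1+q+\dots+q^{h-1})$, where $h$ runs over the hook lengths of $\eta$. This has degree $\sum_i\binom{\eta_i}{2}$ in $q$, so $\mathbf c_\nu/\mathbf c_\lambda$ has degree $k-1$. Since $k-r>-\delta$, the degree of $\theta$ in $q$ is $(k-r)-(k-1)=-1-\delta$. The lemma follows because
\[\|\varpi\Pi\|^2=\|\Pi\varpi\|^2=\|\Pi\varpi\Pi\|=|\theta|.\qedhere\]
\end{proof}

\begin{proposition}\label{Y-prop}
The operator $\Pi_\infty$ commutes with every $e_s$ and $d_{st}$, so $Y$ satisfies (R1). Moreover, $\Pi_\infty\sigma=\Pi_\infty$ in type $D_n$, and $\Pi_\infty e_0=0$ in type $B_n$.
\end{proposition}

\begin{proof}
Recall that $e_s$ and $d_{st}$ are the limits of $u^{-1}C_s$ and $u^{-1}[C_s,C_t]$. If $s,t\in\fS_n$, then these operators commute with $\Pi$, and so their limits commute with $\Pi_\infty$.

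In type $D_n$, Lemmas \ref{sigma-lem} and \ref{estimate-lem} give $\sigma\Pi_\infty=\Pi_\infty\sigma=\Pi_\infty$. Conjugating by $\sigma$ replaces $s_1$ by $s_1'$. This covers all the remaining operators except $d_{s_1s_1'}$, which is zero since $s_1$ and $s_1'$ commute.

In type $B_n$ we have $C_0=v(1-\sigma)$, so $C_0\Pi$ and $\Pi C_0$ are both $O(u^{-1})$. Thus $e_0\Pi_\infty=\Pi_\infty e_0=0$. For $i\geq1$ we also get
\[ u^{-1}[\Pi,[C_0,C_i]]=u^{-1}[[\Pi,C_0],C_i]=O(u^{-1}),\]
so $\Pi_\infty$ commutes with $d_{s_0s_i}$.
\end{proof}

\subsection{The subspace at a root of unity}

Fix $p\in\cP_k$ and write $p=z+z^{-1}$. By the definition of $\cP_k$ we have
\begin{equation}\label{z-eq} z^{2k-4}=-1,\qquad z^4\neq-1,\qquad\text{and hence}\qquad z^{2k}\neq1.\end{equation}
Let $L_\xi$ be the scalar by which $L$ acts on $F_\xi$. On $K\otimes V^+$ we have
\begin{equation}\label{Pi-eq} \Pi=\frac{L-L_\xi}{q^{-r}(q^k-1)}.\end{equation}
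By \eqref{z-eq}, this restriction of $\Pi$ is regular at $u=p$. Let $\Pi_p\in\End(V^+)$ be its value there, and define
\[ D=\Pi_pV^+.\]

The image of $\Pi$ lies in $K\otimes V^+$. Also, $\Pi$ vanishes on $V^-$ and induces the identity on $V^+/V^-$. These properties pass to $\Pi_\infty$ and $\Pi_p$. It follows that
\begin{equation}\label{P-eq} P=\Pi_p\Pi_\infty\end{equation}
is the identity on $D$ and vanishes on $Y$. Since $\dim D=\dim F_\nu=\operatorname{rank}\Pi_\infty$, we conclude that $V=D\oplus Y$ and that $P$ is the projection onto $D$ along $Y$. Both summands are nonzero.

\begin{proposition}\label{D-prop}
After the specialization $v\mapsto z$, the operator $\sigma$ fixes every vector in $D$. Consequently $D$ satisfies (R2).
\end{proposition}

\begin{proof}
Throughout this proof we work in $\CC\otimes V$ with $v=z$. Let $I$ be the image of $1-\sigma$. It is stable under $\cH'$, and $\dim I\leq f^\lambda$ because rank cannot increase under specialization. The subspace
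\[ M=h_1I+h_2I+\dots+h_nI\]
is therefore stable under $H_1,\dots,H_{n-1}$. It is also stable under $\sigma$, since it contains $I$. Thus $M$ is an $\cH$-submodule.

The image of $Z$ lies in $M$. By \eqref{Z-eq} and \eqref{z-eq}, the operator $Z$ acts on $V^-$ as the nonzero scalar $z^{-2\delta}(z^{-4}+1)$. Hence $V^-\subset M$, and Lemma \ref{generate-lem} gives $M=\CC\otimes V$. As $\dim V=nf^\lambda$, the sum defining $M$ must be direct.

On the other hand, $Z$ acts on $D$ as $z^{-2\delta}(z^{2k-4}+1)=0$. So for $y\in D$ we have
\[ \sum_{i=1}^n h_i(1-\sigma)h_i^*y=0,\]
and the $i$th term of this sum lies in $h_iI$. Every term is therefore zero. The first term is $(1-\sigma)y$, which proves the first assertion.

Finally, $D$ is stable under $C_1(p),\dots,C_{n-1}(p)$ because these operators commute with $\Pi_p$. The remaining generator of $\cH$ is $v\sigma$ or $\sigma H_1\sigma$, so (R2) holds.
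\end{proof}

\begin{proof}[Proof of Theorem \ref{main1-thm}]
We first check (R3). For $i\geq1$, the operator $\Pi$ commutes with $C_i$ and so preserves $K\otimes V_i$. Then $\Pi_\infty$ preserves $V_i$ and $\Pi_p$ preserves $V_i\cap V^+$, so $PV_i\subset V_i$ by \eqref{P-eq}. In type $B_n$ we have $PV_0=0$ by Proposition \ref{Y-prop}. In type $D_n$ we have $P\sigma=P=\sigma P$ by Propositions \ref{Y-prop} and \ref{D-prop}, so $P$ also preserves $V_{s_1'}=\sigma V_1$.

We thus have a rescaling datum, and we let $V_\chi^{(p)}$ be the rescaled graph. The subspace $Y$ does not depend on $p$. All the assertions except the last now follow from Corollary \ref{rescale-cor}.

Suppose $k=3$, so that $p=0$ and $z^2=-1$. Let $V_\ZZ\subset V$ be a lattice stable under all $e_s$ and $x_s$. By \eqref{new-eq}, it is enough to show that $P$ preserves $V_\ZZ$. We treat the two factors in \eqref{P-eq} separately.

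We have $\Pi=\mathbf c_\nu^{-1}\sum_{w\in\fS_n}\tr(H_{w^{-1}},F_\nu)H_w$. The traces lie in $\ZZ[v,v^{-1}]$, and $\mathbf c_\nu\in\ZZ[v,v^{-1}]$ has leading coefficient one. The expansion of $\Pi$ in powers of $v^{-1}$ therefore has integer matrix coefficients, and $\Pi_\infty$ maps $V_\ZZ$ into $V_\ZZ\cap V^+$.

Next, $H_i^2\equiv1$ modulo $q-1$, so the numerator in \eqref{Pi-eq} is divisible by $q-1$ over $\ZZ[v,v^{-1}]$. After we cancel this factor, the denominator is $q^{-r}(1+q+q^2)$, whose value at $q=-1$ is $\pm1$. Thus $\Pi_p$ maps $V_\ZZ\cap V^+$ into $(\ZZ[z]\otimes V_\ZZ)\cap V=V_\ZZ$.
\end{proof}

\section{Uniqueness proofs}\label{unique-sect}

In this section $W$ is an arbitrary finite Coxeter group. We deduce Theorem \ref{main2-thm} from an inequality for the submodules of a specialized cell graph. The inequality is a stability condition of the kind that Simpson \cite{Simpson} considers for filtered local systems. Using stability to compare lattices is an idea of Langton \cite{Langton}.

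\subsection{Cell graphs as monodromy representations}

Let $\Phi^+$ be the set of positive roots, viewed as linear forms on the complexified reflection representation $\mathfrak h$. For $\alpha\in\Phi^+$ let $r_\alpha$ be the corresponding reflection, and put $\varepsilon_\alpha=\frac12(1-r_\alpha)$. Let $E_\chi$ be a complex representation of $W$ affording $\chi$. The central element $\sum_\alpha\varepsilon_\alpha$ acts on $E_\chi$ as a scalar $\mu_\chi$. By a well-known formula (see \cite[Chapter 9]{GP} and \cite[Chapter 20]{Lusztig}),
\begin{equation}\label{mu-eq} 2\mu_\chi=|\Phi^+|+a_\chi-a_{\chi\otimes\sgn}.\end{equation}

The Knizhnik-Zamolodchikov system for a function $f$ with values in $E_\chi$ is
\begin{equation}\label{KZ-eq} df=\kappa\sum_{\alpha\in\Phi^+}\varepsilon_\alpha f\,\frac{d\alpha}{\alpha}.\end{equation}
It is flat and $W$-equivariant, so the braid group of $W$ acts on its local solutions.

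Fix a real number $\kappa_0>0$. Let $R=\CC[[\kappa-\kappa_0]]$, viewed as an $\cA$-algebra through $v\mapsto e^{\pi i\kappa/2}$. Let $\cK_\chi$ be the free $R$-module of solutions of \eqref{KZ-eq} near a base point. Orient the braid generators $\tau_s$ so that their eigenvalues lie in $\{1,-v^{-2}\}$. Then $H_s\mapsto v\tau_s$ makes $\cK_\chi$ a module for $\cH_R=R\otimes_\cA\cH$.

\begin{theorem}[Ginzburg, Guay, Opdam, and Rouquier \cite{GGOR}]\label{GGOR-thm}
The left regular module $\cH_R$ has a decreasing filtration, indexed by real numbers $\mu$, whose layer at $\mu$ is a direct sum of copies of the modules $\cK_\chi$ with $\mu_\chi=\mu$.
\end{theorem}

\begin{proof}
We use the following results from \cite[\S5]{GGOR} and \cite[\S5.2]{Rouquier}. Category $\cO$ for the rational Cherednik algebra over $R$ is a highest weight category. Its standard objects $\Delta(\chi)$ are ordered by setting $\chi<\psi$ when $\kappa_0(\mu_\psi-\mu_\chi)$ is a positive integer. The functor $\mathrm{KZ}$ is exact and sends $\Delta(\chi)$ to $\cK_\chi$. It is represented by a projective object, which it sends to $\cH_R$. That projective has a standard filtration in which larger weights occur as subobjects, and standard objects with equal $\mu$ have no extensions. Applying $\mathrm{KZ}$ to this filtration gives the theorem.
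\end{proof}

The next comparison is in essence the one in \cite[\S6]{GGOR}. We include the argument because we need the statement over $R$.

\begin{corollary}\label{KZ-cor}
The $\cH_R$-modules $R\otimes V_\chi$ and $\cK_\chi$ are isomorphic.
\end{corollary}

\begin{proof}
By \eqref{mu-eq}, the number $\mu_\chi$ is constant on each two-sided cell. By P4 and P11, applied to $w$ and to $ww_0$, it strictly increases as one descends in the two-sided cell order. The Kazhdan-Lusztig basis therefore gives a second decreasing filtration of $\cH_R$ indexed by $\mu$. By P9 its layers are direct sums of left cell modules. So its layer at $\mu$ is a direct sum of copies of the modules $R\otimes V_\chi$ with $\mu_\chi=\mu$.

The two filtrations agree over the fraction field of $R$, and both have $R$-free layers. Hence they are equal. Comparing $\chi$-isotypic summands gives $\cK_\chi^{\oplus\chi(1)}\cong(R\otimes V_\chi)^{\oplus\chi(1)}$. The Krull-Schmidt theorem over the complete local ring $R$ finishes the proof.
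\end{proof}

\subsection{Stability of cell graphs}

Fix $\chi$, and in this subsection write $V=\CC\otimes V_\chi$. For each $\alpha\in\Phi^+$ choose a simple reflection $s(\alpha)$ conjugate to $r_\alpha$. For a subspace $U\subset V$ define
\[ \wt(U)=\sum_{\alpha\in\Phi^+}\dim\bigl(U\cap V_{s(\alpha)}\bigr).\]
Since $\dim V_{s(\alpha)}$ is the rank of $\varepsilon_\alpha$ on $E_\chi$, we have $\wt(V)=\mu_\chi\dim V$.

\begin{proposition}\label{stable-prop}
Let $p\in\CC$. If $U$ is a proper nonzero subspace of $V$ that is stable under all $C_s(p)$, then $\wt(U)<\mu_\chi\dim U$.
\end{proposition}

\begin{proof}
Write $p=z+z^{-1}$. If $z$ is not a root of unity, then the specialized Hecke algebra is semisimple and $V$ stays simple, so no such $U$ exists. We may therefore choose $\kappa_0>0$ with $z=e^{\pi i\kappa_0/2}$. By Corollary \ref{KZ-cor}, we identify $V$ with the space of solutions of \eqref{KZ-eq} at $\kappa=\kappa_0$. The subspace $U$ is then stable under the braid group.

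Restrict \eqref{KZ-eq} to a generic affine line in $\mathfrak h$ through the base point, with coordinate $t$. We obtain the Fuchsian system
\begin{equation}\label{line-eq} f'(t)=\kappa\sum_{\alpha\in\Phi^+}\frac{\varepsilon_\alpha}{t-t_\alpha}f(t),\end{equation}
in which the points $t_\alpha$ are distinct.

We first study this system near one point $t_\alpha$. Let $s=s(\alpha)$. A small loop around $t_\alpha$ acts on $\cK_\chi$ as $b\tau_s^{\pm2}b^{-1}$ for some braid $b$. Its eigenlattice for the eigenvalue $v^{\mp4}\neq1$ in $R$ is $b(R\otimes V_s)$. On the other hand, $\kappa+j-\kappa\varepsilon_\alpha$ is invertible for all integers $j\geq1$ when $\kappa$ is near $\kappa_0$. The Frobenius method therefore gives solutions
\[ (t-t_\alpha)^\kappa g(t,\kappa),\]
where $g$ is holomorphic in both variables and $g(t_\alpha,\kappa)$ is any prescribed vector in $\varepsilon_\alpha E_\chi$. These solutions span a direct summand of $\cK_\chi$ of rank $\dim V_s$, which must be the same eigenlattice.

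Now set $\kappa=\kappa_0$. The solutions in $bV_s$ are $O(|t-t_\alpha|^{\kappa_0})$. All solutions are bounded on sectors at $t_\alpha$, since the residue is semisimple with eigenvalues in $\{0,\kappa_0\}$. Finally, since $bU=U$, we have $\dim(U\cap bV_s)=\dim(U\cap V_s)$.

Let $f_1,\dots,f_m$ be a basis of $U$, and consider the function $\omega=f_1\wedge\dots\wedge f_m$ with values in $\bigwedge^mE_\chi$. It solves a Fuchsian system, and monodromy only multiplies it by scalars. Near $t_\alpha$ it is therefore $(t-t_\alpha)^{\rho_\alpha}$ times a holomorphic function that is nonzero at $t_\alpha$. The exponent $\rho_\alpha$ is an eigenvalue of the residue, so it is real. Choosing a basis of $U$ adapted to $U\cap bV_s$, we get from the previous paragraph that
\[ \rho_\alpha\geq\kappa_0\dim\bigl(U\cap V_{s(\alpha)}\bigr).\]

Since $\sum_\alpha\varepsilon_\alpha=\mu_\chi$ is a scalar, the function $t^{-m\kappa_0\mu_\chi}\omega$ is holomorphic and nonzero at $t=\infty$. Thus $\omega\cdot\prod_\alpha(t-t_\alpha)^{-\rho_\alpha}$ is a nonzero polynomial in $t$, and its degree satisfies
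\[ 0\leq m\kappa_0\mu_\chi-\sum_\alpha\rho_\alpha\leq\kappa_0\bigl(\mu_\chi\dim U-\wt(U)\bigr).\]

It remains to exclude equality. If the right side were zero, then the polynomial would be constant, and the span of $f_1(t),\dots,f_m(t)$ in $E_\chi$ would not depend on $t$. By \eqref{line-eq}, that span would be stable under each $\varepsilon_\alpha$, and hence under $W$. This is impossible because $E_\chi$ is irreducible and $0<m<\chi(1)$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{main2-thm}]
Cell graphs are balanced, so only the converse needs proof. Let $V'$ be a balanced irreducible $W$-graph with character $\chi$, and write $V=V_\chi$. Choose a module isomorphism $G:\RR(u)\otimes V'\to\RR(u)\otimes V$. Scale it so that its entries are polynomials in $u$ with no common factor, and let $g$ be their largest degree. It suffices to show that $g=0$, since a constant isomorphism is an equivalence.

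By Lemma \ref{limit-lem}, the coefficient of $u^g$ in $G$ is invertible. The map $G$ restricts to an isomorphism $G_s:\RR(u)\otimes V'_s\to\RR(u)\otimes V_s$ between the images of $C_s$. Therefore
\[ \deg\det G=g\dim V\qquad\text{and}\qquad\deg\det G_s=g\dim V_s.\]
For $p\in\CC$ define
\[ N_p=\sum_{\alpha\in\Phi^+}\ord_p\det G_{s(\alpha)}-\mu_\chi\ord_p\det G.\]
Summing over $p$ gives
\begin{equation}\label{sum-eq} \sum_{p\in\CC}N_p=g\bigl(\wt(V)-\mu_\chi\dim V\bigr)=0.\end{equation}

We now bound each $N_p$ from below. Extend scalars to $\CC$, and let $\cO_p$ be the local ring of $\CC[u]$ at $p$. Put $\Lambda=\cO_p\otimes V$ and $\Lambda'=G(\cO_p\otimes V')\subset\Lambda$. For $j\geq0$, let $U_j\subset V$ be the reduction modulo $u-p$ of
\[\Lambda\cap(u-p)^{-j}\Lambda'.\]
Each $U_j$ is stable under the operators $C_s(p)$. Each contains $U_0$, which is the image of $G(p)$ and so is nonzero. By the theory of elementary divisors,
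\[ \ord_p\det G=\sum_{j\geq0}(\dim V-\dim U_j).\]
The same construction applied to $G_s$ produces subspaces contained in $U_j\cap V_s$, so
\[ \ord_p\det G_s\geq\sum_{j\geq0}\bigl(\dim V_s-\dim(U_j\cap V_s)\bigr).\]
Combining these two formulas gives
\[ N_p\geq\sum_{j\geq0}\bigl(\mu_\chi\dim U_j-\wt(U_j)\bigr).\]

By Proposition \ref{stable-prop}, every term on the right is nonnegative, and the term with $j=0$ is positive if $G(p)$ is singular. In view of \eqref{sum-eq}, the polynomial $\det G$ has no complex zeros. Hence $g=0$.
\end{proof}

\end{document}
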